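# Optimal regression schemes for backward stochastic differential equations with Malliavin weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many simulations are needed to solve the dynamic programming equation with Malliavin weights of Gobet and Turkedjiev (*Bernoulli* **22** (2016) 530–562) at all $N$ dates of a time-grid. With $K$ basis functions, their scheme reaches statistical error $\varepsilon$ at cost $KN^2\varepsilon^{-2}$, up to logarithms. We regress each date on its parent in a dyadic tree, and prove a global error estimate whose local variances have a sum polylogarithmic in $N$. If the weights obey a chain rule, as integration by parts weights do, $O(K\varepsilon^{-2}\log^4N)$ simulations suffice for $N\le\varepsilon^{-2}$. The approximation spaces are arbitrary and the data need only be measurable in the state variable. The exponent $4$ drops to $2$ for $Y$ alone when the driver is free of $Z$. Without the chain rule the cost is $O(KN\varepsilon^{-2})$. Lower bounds, valid for all adaptive algorithms, show that the three orders are exact.

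**Keywords:** backward stochastic differential equations; dynamic programming equation; Malliavin weights; minimax lower bounds; regression Monte Carlo.

## 1. Introduction

### 1.1. Setting

Fix a grid $0=t_0<\dots<t_N=T$ with $N\ge2$, and put $\Delta_i=t_{i+1}-t_i$ and $s_i=T-t_i$. Let $X$ be a Markov chain with values in Borel subsets of $\mathbb R^d$. We write $\mathbb E_{i,x}$ for the expectation when it starts from $x$ at date $i$. The chain comes with random row vectors $H^{(i)}_j\in\mathbb R^q$, $i<j\le N$, the Malliavin weights.

The Malliavin Weights Dynamic Programming equation (MWDP) of [11] defines functions $y_N=\Phi$ and, for $i<N$,

$$
\begin{aligned}
y_i(x)&=\mathbb E_{i,x}\Big[\Phi(X_N)+\sum_{j=i}^{N-1}F_j\Delta_j\Big],\\
z_i(x)&=\mathbb E_{i,x}\Big[\Phi(X_N)H^{(i)}_N+\sum_{j=i+1}^{N-1}F_jH^{(i)}_j\Delta_j\Big],
\end{aligned}\tag{1.1}
$$

where $F_j=f_j(X_j,y_{j+1}(X_{j+1}),z_j(X_j))$. It discretizes the representation of Ma and Zhang [17] for the solution $(Y,Z)$ of a Markovian backward stochastic differential equation (BSDE). As in [11], our subject is the numerical solution of (1.1), and the discretization error plays no role.

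We measure cost in *calls* to a simulator. A call $(i,j,x)$, with $i\le j\le N$, returns an independent sample of $(X_j,X_{j+1},H^{(i)}_j)$ given $X_i=x$. Here $X_{N+1}=X_N$ and $H^{(i)}_i=0$. The call also returns the matrix $A^{(i)}_j$ of Section 1.4 when it is defined. If $X$ is a function of a Brownian motion, a call takes $O(1)$ operations. A simulator that advances one step at a time takes $O(j-i+1)$.

### 1.2. Contributions

The main result of [11], Theorem 3.10, bounds the error of a least-squares scheme by a weighted time-average of local errors. With $K$ basis functions and $M$ paths per date, a local error is a best approximation error plus a term of order $\sqrt{K\log M/M}$. Every date thus needs about $K\varepsilon^{-2}$ paths, and the total cost is $KN^2\varepsilon^{-2}$ up to logarithms. One would like to obtain all the dates for the cost $K\varepsilon^{-2}$ of a single regression.

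We find exactly how close one can get. Theorem 3.4 is a global estimate of the same form as that of [11]. Its statistical term at date $a$ is essentially $\sqrt{Kv_a/M_a}$, and the *sum* of the variances $v_a$ over the grid is polylogarithmic in $N$. On a uniform grid with $N\le\varepsilon^{-2}$, this gives the following numbers of calls for time-averaged statistical error $\varepsilon$.

| Class of equations | Number of calls |
|---|---|
| Assumptions of [11] | $KN\varepsilon^{-2}$ |
| The same, with consistent weights (Section 1.4) | $K\varepsilon^{-2}\log^4N$ |
| Driver free of $z$, only $y$ required | $K\varepsilon^{-2}\log^2N$ |

By Theorem 3.6, no algorithm improves any of these orders. In particular, the consistency assumption cannot simply be dropped, and the logarithms are real. The driver is evaluated at most once per call.

The result has the following limits.

- The algorithm chooses its starting points and uses orthonormal bases, whereas [11] needs only samples of the chain.
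- On the dyadic tree, the approximation error is multiplied by $\sqrt{\log N}$.
- For $N>\varepsilon^{-2}$, the bounds for the last two classes differ by a logarithmic factor.
- With a step-by-step simulator, one factor $N$ remains in the cost of simulation. We prove that it is unavoidable if the simulator is a black box.

The closest earlier scheme is that of Bender and Meyer [3], who also regress each date on a chosen later date. They use one coarse grid and one-step weights, at cost $KN^{2+\alpha}\varepsilon^{-2}$ for some $\alpha\in(0,1)$. Becherer and Turkedjiev [2] obtain a multilevel gain for the driver-free part of the equation. Bender and Schweizer [4] beat the Monte Carlo rate by using smoothness and explicit Gaussian transitions, which places them outside our model. Multilevel Picard methods compute point values [14], or a path of $Y$ for a driver free of $z$ [15], at cost $\varepsilon^{-2-\delta}$ for any $\delta>0$. They do not return the functions $y_i,z_i$.

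Several ingredients are borrowed.

- Using fewer samples on finer grids goes back to Heinrich [12], and the tree is the one of Fenwick [6].
- Random evaluation times for the driver appear in [14], and telescoping conditional variances in [1].
- The regression step combines quasi-regression from a chosen starting measure [8, 9], optimal sampling [5] and sequential control variates [10, 16].
- The lower bounds use the van Trees inequality [7] and the nuclear norm of the summation matrix, which plays a similar role in private counting [13].

Section 2 contains the deterministic estimates. Section 3 presents the algorithm, its error and its complexity. Technical proofs and the lower bounds are in the Appendix.

### 1.3. Notation used throughout the paper

- $|\cdot|$ is the Euclidean norm. The variance of a vector is the sum of the variances of its components.
- $\mathcal T_b$ is the projection onto the closed ball of radius $b$ centred at $0$.
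- $\|\cdot\|_i$ is the norm of $\mathbf L_2(\nu_i)$, with $\nu_i$ as below.
- $C$ is a constant that may change from line to line. It depends only on $T$ and the constants in the assumptions, and not on $N$, $d$, $q$ or the approximation spaces.

### 1.4. Assumptions

**First set of hypotheses.** These are in force throughout. All functions are measurable and all bounds hold for every $x$.

$(\mathbf A_\xi)$ $|\Phi|\le C_\xi$.

$(\mathbf A_F)$ For some $\theta_L,\theta_c\in(0,1]$, we have $|f_i(x,0,0)|\le C_fs_i^{\theta_c-1}$ and

$$|f_i(x,y,z)-f_i(x,y',z')|\le L_fs_i^{(\theta_L-1)/2}(|y-y'|+|z-z'|).$$

The grid satisfies $\Delta_{i+1}\le R_\pi\Delta_i$.

$(\mathbf A_H)$ $\mathbb E_{i,x}H^{(i)}_j=0$ and $\mathbb E_{i,x}|H^{(i)}_j|^2\le C_M^2/(t_j-t_i)$.

$(\mathbf A_\nu)$ The measures $\nu_0,\dots,\nu_N$ have mass at most $1$, and $\int\mathbb E_{i,x}[\varphi(X_{i+1})]\,\nu_i(dx)\le\int\varphi\,d\nu_{i+1}$ for all $\varphi\ge0$.

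*Comments.* The first three hypotheses are those of [11]. The last is no restriction, since the laws of the $X_i$ satisfy it. It lets one choose more convenient measures (Section 3.5).

**Second set of hypotheses: consistent weights.** Write $z_i=\sum_{j=i+1}^Nu^j_i$, where

$$u^j_i(x)=\mathbb E_{i,x}[F_jH^{(i)}_j]\Delta_j\quad(j<N),\qquad u^N_i(x)=\mathbb E_{i,x}[\Phi(X_N)H^{(i)}_N].$$

$(\mathbf A_C)$ There are random $q\times q$ matrices $A^{(i)}_k$ such that, for $i<k<j\le N$,

$$u^j_i(x)=\mathbb E_{i,x}[u^j_k(X_k)A^{(i)}_k],$$

$$\mathbb E_{i,x}|A^{(i)}_k-I|^2\le C_A^2(t_k-t_i),\qquad|\mathbb E_{i,x}A^{(i)}_k-I|\le C_A(t_k-t_i).$$

*Comments.* The identity is the chain rule. Suppose that $H^{(i)}_j$ is known at time $t_j$ and that

$$\mathbb E_{i,x}[\varphi(X_j)H^{(i)}_j]=\nabla_x\mathbb E_{i,x}[\varphi(X_j)]\,\sigma(t_i,x)$$

for smooth $\varphi$. Differentiate $\mathbb E_{i,x}\varphi(X_j)=\mathbb E_{i,x}\mathbb E_{k,X_k}\varphi(X_j)$, and extend the result to bounded $\varphi$ by a monotone class argument. This gives the identity with $A^{(i)}_k=\sigma(t_k,X_k)^{-1}\nabla_xX_k\,\sigma(t_i,x)$.

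For a diffusion or its Euler scheme, the two bounds follow from Itô's formula when the drift is $C^1_b$ in space, $\sigma\in C^{1,2}_b$ and $\sigma^{-1}$ is bounded. For the diffusion one uses the weights of [17]. For the Euler scheme, with transition densities $p_k$, one can use

$$H^{(i)}_j=\frac1{t_j-t_i}\sum_{k=i}^{j-1}\Delta_k\,\nabla_1\log p_k(X_k,X_{k+1})\,\nabla_xX_k\,\sigma(t_i,x),$$

where $\nabla_1$ is the gradient in the first argument. For Brownian motion, $A=I$.

If the driver is free of $z$ and only $y$ is required, one may replace $H$ by $0$. Then $(\mathbf A_C)$ holds for any chain.

## 2. Stability

### 2.1. Trees on the time-grid

The *level* of a dyadic time $kT2^{-\ell}\in[0,T]$ is the least possible $\ell\ge0$. Between two dyadic times of the same positive level lies one of lower level. Hence each cell $[t_a,t_{a+1})$ contains a unique dyadic time $\tau_a$ of least level.

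**Definition 2.1.** Each date $a<N$ is given a level $\ell(a)$ and a parent $a^+$ in one of two ways.

- *Flat tree:* $\ell(a)=0$ and $a^+=N$. We put $L=1$.
- *Dyadic tree:* $\ell(a)$ is the level of $\tau_a$, and $a^+$ is the index of the cell containing $\tau_a+2^{-\ell(a)}T$, with $a^+=N$ if this time equals $T$. We put $L=1+\lceil\log_2(T/\min_i\Delta_i)\rceil$.

A date with $a^+=N$ is a *root*. We write

$$h_a=t_{a^+}-t_a,\qquad I_a=\{j<N:a<j\le a^+\},\qquad[k]=\{k,k^+,k^{++},\dots\}\setminus\{N\}.$$

Whenever the dyadic tree is used, $(\mathbf A_C)$ is assumed. On the grids $t_i=T-T(1-i/N)^{1/\theta_\pi}$ of [11], it has $L=O(\log N)$.

**Lemma 2.2.**

(i) We have $a^+>a$, $\ell(a)<L$ and $h_a\le2^{1-\ell(a)}T$. Levels strictly decrease along $[k]$.

(ii) $s_a\ge s_k/2$ for all $a\in[k]$.

(iii) In the dyadic tree, the intervals $(t_a,t_{a^+}]$ of a given level are disjoint.

The proofs of this lemma and the next are in Appendix A.1.

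### 2.2. Gronwall type inequalities

Put $\beta=\theta_c\wedge(\theta_L/2)$ and $\phi_j=s_j^{\beta-1}\Delta_j$ for $j<N$. By $(\mathbf A_F)$,

$$
\begin{gathered}
|f_j(x,0,0)|\Delta_j\le C\phi_j,\\
|f_j(x,y,z)-f_j(x,y',z')|\Delta_j\le C\phi_j\big(|y-y'|+\sqrt{s_j}\,|z-z'|\big).
\end{gathered}\tag{2.1}
$$

For $a<j<N$, set $g(a,j)=\phi_j\sqrt{s_a/(t_j-t_a)}$. Define a strictly upper triangular matrix $G$ by $G(k,j)=g(a,j)$ for $k<j<N$, where $a$ is the element of $[k]$ with $j\in I_a$. Note that $G(k,j)\ge\phi_j$ for such $k,j$.

**Lemma 2.3.**

(i) We have $\sum_{j=a}^{N-1}\phi_j\le Cs_a^\beta$ and, for $\delta>0$,

$$\sum_{j<N:\ 0<t_j-t_a\le\delta}g(a,j)\le Cs_a^{\beta-1/2}(\delta\wedge s_a)^{1/2}.$$

(ii) For each $c>0$, the matrix $(I-cG)^{-1}=\sum_{n\ge0}(cG)^n$ has non-negative entries. Its row sums are bounded in terms of $c$, $T$, $\beta$ and $R_\pi$.

### 2.3. Almost sure bounds

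**Corollary 2.4** (cf. [11], Corollary 2.6). There is a constant $B\le C$ such that $|y_i|\le B$ and $\sqrt{s_i}\,|z_i|\le B$.

*Proof.* Let $\rho_k=\sup|y_{k+1}|+\sqrt{s_k}\sup|z_k|$, which is finite by backward induction. From (1.1), (2.1) and $(\mathbf A_H)$,

$$\rho_k\le C+C\sum_{j>k}g(k,j)(1+\rho_j).$$

Lemma 2.3, applied to the flat tree, gives $\rho_k\le C$. The bound on $y_0$ then follows from (1.1). ∎

### 2.4. Conditional variances

For $a<k$, put $\mathsf V_{a,k}(u)=\int\operatorname{Var}_{a,x}[u(X_k)]\,\nu_a(dx)$. The *local variance* is $v_a=1$ if $a$ is a root, and otherwise

$$v_a=h_as_a^{2\beta-1}+\mathsf V_{a,a^+}(y_{a^+})+s_a\mathsf V_{a,a^+}(z_{a^+}).$$

Let $V=\sum_{a<N}v_a$. The flat tree has $V=N$. The next result is the source of the gain.

**Proposition 2.5.** For the dyadic tree, $V\le CL^3$. Moreover $V\le CL$ in each of the following cases:

(a) $H\equiv0$.

(b) The $z_k$ are $C$-Lipschitz and $\mathbb E_{i,x}|X_k-x|^2\le C(t_k-t_i)$ for $i<k<N$.

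*Proof.* Fix a level. By Lemma 2.2(iii), it has at most one root. Below, $\sum_a$ runs over its other dates. Disjointness gives

$$\sum_ah_as_a^{2\beta-1}\le\int_0^T(T-t)^{2\beta-1}dt\le C.$$

*The $y$-terms.* For any $a<k$, the Markov property and (2.1) give $|y_a(x)-\mathbb E_{a,x}y_k(X_k)|\le C\sum_{j=a}^{k-1}\phi_j$. Since $|y|\le B$, hypothesis $(\mathbf A_\nu)$ yields

$$0\le\mathsf V_{a,k}(y_k)\le\|y_k\|_k^2-\|y_a\|_a^2+C\sum_{j=a}^{k-1}\phi_j.$$

Complete the intervals $(a,a^+]$ to a partition of $(0,N]$ and sum. The right side telescopes, so $\sum_a\mathsf V_{a,a^+}(y_{a^+})\le C$. In cases (a) and (b) we have $\mathsf V_{a,a^+}(z_{a^+})\le Ch_a$, and summing over the levels gives $V\le CL$.

*One summand of $z$.* Put $\phi_N=1$, so that $|u^j_k|\le C\phi_j/\sqrt{t_j-t_k}$ for all $k<j\le N$. Fix $j$ and $n\ge0$, and consider the dates $k$ with $t_j-t_k>2^{-n-1}T$. At these dates, $u_k:=u^j_k$ is bounded by $b=C\phi_j2^{n/2}$.

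For two such dates $a<k$, let $h=t_k-t_a$. Let $\bar u$ and $\varsigma^2$ be the mean and variance of $u_k(X_k)$ given $X_a=x$. By $(\mathbf A_C)$,

$$u_a-\bar u=\mathbb E_{a,x}[(u_k(X_k)-\bar u)(A^{(a)}_k-I)]+\bar u\,(\mathbb E_{a,x}A^{(a)}_k-I).$$

Hence

$$|u_a|^2-|\bar u|^2\le2bC_A(\varsigma\sqrt h+bh)\le\tfrac12\varsigma^2+Cb^2h.$$

Insert this in $\varsigma^2=\mathbb E_{a,x}|u_k(X_k)|^2-|\bar u|^2$ and integrate:

$$\mathsf V_{a,k}(u_k)\le2\big(\|u_k\|_k^2-\|u_a\|_a^2\big)+Cb^2h.$$

Let $J(a,n)=\{j\le N:2^{-n-1}T<t_j-t_{a^+}\le2^{-n}T\}$ and $\sigma_{a,j}^2=\mathsf V_{a,a^+}(u^j_{a^+})$. Telescoping as before gives

$$\sum_{a:\ j\in J(a,n)}\sigma_{a,j}^2\le C\phi_j^22^n.\tag{2.2}$$

*Summation.* We claim that

$$s_a\sum_{j\in J(a,n)}\phi_j\le C2^{-n}.\tag{2.3}$$

Let $\delta=2^{-n}T$, and recall that $s_a\le2s_{a^+}$. For $j<N$ in $J(a,n)$ we have $\phi_j\le g(a^+,j)\sqrt{\delta/s_{a^+}}$. By Lemma 2.3(i), these terms sum to at most $C\delta s_{a^+}^{\beta-1}$. If $N\in J(a,n)$, then $s_a\phi_N\le2\delta$. This proves (2.3).

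By the Cauchy–Schwarz inequality, (2.3) and (2.2),

$$\sum_as_a\Big(\sum_{j\in J(a,n)}\sigma_{a,j}\Big)^2\le C2^{-n}\sum_a\sum_{j\in J(a,n)}\frac{\sigma_{a,j}^2}{\phi_j}\le C\sum_{j\le N}\phi_j\le C.$$

The sets $J(a,n)$ with $0\le n<L$ partition $\{a^++1,\dots,N\}$, and $\mathsf V^{1/2}$ is a seminorm. Therefore $\sum_as_a\mathsf V_{a,a^+}(z_{a^+})\le CL^2$. Summing over the $L$ levels completes the proof. ∎

## 3. Monte Carlo regression scheme

### 3.1. Preliminaries

Let $\mathcal K\subset\mathbf L_2(\nu)$ be a finite-dimensional space of scalar or vector-valued functions, with orthonormal basis $(p_k)$. Put $\kappa=\sum_k|p_k|^2$.

A *design of size* $K\in\mathbb N$ is a probability measure $\mu$ with a weight $\varrho\ge0$ such that $\varrho\,d\mu=\mathbf 1_{\{\kappa>0\}}d\nu$ and $\varrho\kappa\le K$. A design of size $K=\dim\mathcal K$ always exists: take $d\mu=\kappa\,d\nu/K$ and $\varrho=K/\kappa$, as in [5].

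Suppose that for each $x$ we can sample a response $S(x)$, with mean $\bar S(x)$ and integrated variance $\sigma^2=\int\operatorname{Var}S(x)\,\nu(dx)$.

**Definition 3.1 (Iterated quasi-regression).** Start from $\psi=0$. A round of size $n$ draws independent pairs $(x_m,S_m)$, with $x_m\sim\mu$ and $S_m$ a response at $x_m$. It replaces $\psi$ by

$$\psi+\frac1n\sum_{m=1}^n\varrho(x_m)\sum_k\langle S_m-\psi(x_m),p_k(x_m)\rangle\,p_k.$$

We write $\mathrm{QR}(S,\mathcal K,M,r)$ for the result of $r$ rounds of size $2K$ followed by one round of size $M$.

**Lemma 3.2.** Let $M\ge4K$ and $\psi=\mathrm{QR}(S,\mathcal K,M,r)$. For every $u\in\mathbf L_2(\nu)$,

$$\mathbb E\|\psi-u\|^2\le2\operatorname{dist}(u,\mathcal K)^2+\|\bar S-u\|^2+\frac KM\big(2\sigma^2+2^{-r}\|\bar S\|^2\big).$$

*Proof.* Let $\Pi$ be the orthogonal projection onto $\mathcal K$, and put $b=\sigma^2+\|\bar S-\Pi\bar S\|^2$. Given its input $\psi$, a round of size $n$ has mean $\Pi\bar S$. Since $\varrho\kappa\le K$, its variance is at most

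$$\frac Kn\big(\sigma^2+\|\bar S-\psi\|^2\big)=\frac Kn\big(b+\|\Pi\bar S-\psi\|^2\big).$$

So after $r$ rounds, $\mathbb E\|\psi-\Pi\bar S\|^2\le b+2^{-r}\|\bar S\|^2$. After the last round,

$$\mathbb E\|\psi-u\|^2\le\|\Pi\bar S-u\|^2+\frac KM\big(2b+2^{-r}\|\bar S\|^2\big).$$

Now $\|\Pi\bar S-u\|^2=\operatorname{dist}(u,\mathcal K)^2+\|\Pi(\bar S-u)\|^2$. Also, since $M\ge4K$,

$$\frac{2K}M\|\bar S-\Pi\bar S\|^2\le\operatorname{dist}(u,\mathcal K)^2+\|(I-\Pi)(\bar S-u)\|^2.$$

Adding these gives the result. ∎

The coefficient $1$ in front of $\|\bar S-u\|^2$ is essential, because the lemma will be iterated $L$ times along a branch.

### 3.2. Algorithm

For each $a<N$, fix spaces $\mathcal K_{Y,a},\mathcal K_{Z,a}\subset\mathbf L_2(\nu_a)$ with designs of size $K_a$, and an integer $M_a\ge4K_a$. Fix also an integer $r\ge0$. Put

$$\gamma^Y_a=\sum_{j=a}^{a^+-1}\phi_j,\qquad\gamma^Z_a=\sum_{j\in I_a}g(a,j).$$

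**Definition 3.3 (Tree algorithm).** Set $\hat y_N=\Phi$, and write $\hat F_j=f_j(X_j,\hat y_{j+1}(X_{j+1}),\hat z_j(X_j))$. For $a=N-1,\dots,0$, perform the following two steps with fresh samples, the chain being started from $x$ at date $a$.

1. Draw $J\in I_a$ with probabilities $g(a,j)/\gamma^Z_a$, and form the response
$$S^Z_a(x)=U_a+\frac{\gamma^Z_a}{g(a,J)}\hat F_JH^{(a)}_J\Delta_J,\qquad U_a=\begin{cases}\hat z_{a^+}(X_{a^+})A^{(a)}_{a^+},&a^+<N,\\ \Phi(X_N)H^{(a)}_N,&a^+=N.\end{cases}$$
The second term is omitted if $I_a$ is empty. Set $\hat z_a=\mathcal T_{B/\sqrt{s_a}}\,\mathrm{QR}(S^Z_a,\mathcal K_{Z,a},M_a,r)$.

2. Draw $J\in\{a,\dots,a^+-1\}$ with probabilities $\phi_j/\gamma^Y_a$, and form the response
$$S^Y_a(x)=\hat y_{a^+}(X_{a^+})+\frac{\gamma^Y_a}{\phi_J}\hat F_J\Delta_J.$$
Set $\hat y_a=\mathcal T_B\,\mathrm{QR}(S^Y_a,\mathcal K_{Y,a},M_a,r)$.

The two terms of a response come from two independent calls. Thus the algorithm makes at most $\mathcal C=4\sum_a(M_a+2rK_a)$ calls.

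### 3.3. Main result: Error analysis

The global and best approximation errors are

$$\mathcal R_k^2=\mathbb E\|\hat y_k-y_k\|_k^2+s_k\,\mathbb E\|\hat z_k-z_k\|_k^2,$$

$$\mathcal A_a^2=\operatorname{dist}(y_a,\mathcal K_{Y,a})^2+s_a\operatorname{dist}(z_a,\mathcal K_{Z,a})^2.$$

The factor $s_k$ compensates for the singularity of $z$ at $T$, which is also present in the bounds of [11].

**Theorem 3.4 (Global error of the tree algorithm).** Use the flat tree, or assume $(\mathbf A_C)$ and use the dyadic tree. Define

$$\mathcal E(a)^2=\mathcal A_a^2+\frac{K_a(v_a+2^{-r})}{M_a},\qquad\mathcal P_k=\Big(\sum_{a\in[k]}\mathcal E(a)^2\Big)^{1/2},\qquad\mathcal P_N=0.$$

There is a constant $c_*\in[1,C]$ such that, with $\Gamma=(I-c_*G)^{-1}$, for every $k<N$,

$$\mathcal R_k\le C\sum_{j=k}^{N-1}\Gamma(k,j)(\mathcal P_j+\mathcal P_{j+1}),\qquad\sum_j\Gamma(k,j)\le C.\tag{3.1}$$

*Discussion.* For the flat tree, $\mathcal P_j=\mathcal E(j)$. Then (3.1) is an estimate of the type of [11], Theorem 3.10, under the same assumptions on the equation. It has no interdependence term, and each response costs one evaluation of the driver instead of $N$.

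For the dyadic tree, each $\mathcal P_j$ collects at most $L$ local errors. In return, $\sum_av_a$ falls from $N$ to $O(L^3)$.

### 3.4. Proof of Theorem 3.4

We treat the two components together. Let $(u,\hat u,S_a,\eta_a,\lambda_a)$ stand for either

$$(y,\ \hat y,\ S^Y_a,\ 1,\ 1)\qquad\text{or}\qquad(z,\ \hat z,\ S^Z_a,\ s_a,\ 1+C_A\sqrt{h_a}).$$

We use the conventions $\hat z_N=z_N=0$, and $C_A=0$ for the flat tree. In Steps 1–3 we condition on all the samples drawn before the regression that defines $\hat u_a$. We put $\mathsf e=\hat u_{a^+}-u_{a^+}$ and $P\mathsf e(x)=\mathbb E_{a,x}\mathsf e(X_{a^+})$.

*Step 1: the mean of the response.* The Markov property gives

$$y_a(x)=\mathbb E_{a,x}\Big[y_{a^+}(X_{a^+})+\sum_{j=a}^{a^+-1}F_j\Delta_j\Big].$$

If $a^+<N$, then $(\mathbf A_C)$ gives

$$z_a(x)=\mathbb E_{a,x}\Big[z_{a^+}(X_{a^+})A^{(a)}_{a^+}+\sum_{j\in I_a}F_jH^{(a)}_j\Delta_j\Big].$$

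If $a^+=N$, we use (1.1) instead. In each case, $\bar S_a$ is given by the same formula with hats. By (2.1), $(\mathbf A_\nu)$ and the Cauchy–Schwarz inequality,

$$\|\bar S_a-u_a\|_a\le\|P\mathsf e\|_a+(\lambda_a-1)\|\mathsf e\|_{a^+}+D_a.\tag{3.2}$$

Here, with $\hat\rho_j=\|\hat y_{j+1}-y_{j+1}\|_{j+1}+\sqrt{s_j}\,\|\hat z_j-z_j\|_j$,

$$D_a=C\sum_{j=a}^{a^+-1}\phi_j\hat\rho_j\quad\text{for }y,\qquad D_a=\frac C{\sqrt{s_a}}\sum_{j\in I_a}g(a,j)\hat\rho_j\quad\text{for }z.$$

*Step 2: the variance of the response.* Truncation and (2.1) give $|\hat F_j|\Delta_j\le C\phi_j$. So the driver term of $S^Y_a$ has second moment at most $C(\gamma^Y_a)^2$. By $(\mathbf A_H)$, that of $S^Z_a$ has second moment at most $C(\gamma^Z_a)^2/s_a$.

By Lemma 2.3(i), $\gamma^Y_a$ and $\gamma^Z_a$ are bounded. Hence $\mathbb E|S_a(x)|^2\le C/\eta_a$ for all $a$.

If $a$ is not a root, Lemmas 2.2(ii) and 2.3(i) give the sharper bound $(\gamma^Y_a)^2+(\gamma^Z_a)^2\le Ch_as_a^{2\beta-1}$. In this case, write

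$$U_a=\mathsf e(X_{a^+})+z_{a^+}(X_{a^+})+\hat z_{a^+}(X_{a^+})(A^{(a)}_{a^+}-I).$$

The last term has second moment at most $Ch_a/s_a$, and $h_a\le Ch_as_a^{2\beta-1}$. Split $\hat y_{a^+}=\mathsf e+y_{a^+}$ in the same way. For both components and all $a$, the integrated variance of the response therefore satisfies

$$\sigma^2\le2\mathsf V_{a,a^+}(\mathsf e)+Cv_a/\eta_a,\qquad\text{and}\qquad\|\bar S_a\|_a^2\le C/\eta_a.\tag{3.3}$$

*Step 3: one regression.* By Corollary 2.4, truncation does not increase the error. Apply Lemma 3.2 with (3.3) and $M_a\ge4K_a$. The conditional mean of $\|\hat u_a-u_a\|_a^2$ is at most

$$C\mathcal E(a)^2/\eta_a+\|\bar S_a-u_a\|_a^2+\mathsf V_{a,a^+}(\mathsf e).$$

By $(\mathbf A_\nu)$, we have $\|P\mathsf e\|_a^2+\mathsf V_{a,a^+}(\mathsf e)\le\|\mathsf e\|_{a^+}^2$. We combine this with (3.2) and the elementary inequality

$$x^2+(y+z)^2\le\big(\sqrt{x^2+y^2}+z\big)^2,\qquad x,y,z\ge0.\tag{3.4}$$

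The conditional mean is then at most $C\mathcal E(a)^2/\eta_a+(\lambda_a\|\mathsf e\|_{a^+}+D_a)^2$.

Put $e_a=(\mathbb E\|\hat u_a-u_a\|_a^2)^{1/2}$ and $\bar D_a=(\mathbb ED_a^2)^{1/2}$. Taking expectations and using Minkowski's inequality,

$$e_a^2\le C\mathcal E(a)^2/\eta_a+(\lambda_ae_{a^+}+\bar D_a)^2,\qquad e_N=0.\tag{3.5}$$

*Step 4: propagation along a branch.* Induction along $[k]$, using (3.5) and (3.4), gives

$$e_k\le\Big(\prod_{a\in[k]}\lambda_a\Big)\Big\{\Big(C\sum_{a\in[k]}\frac{\mathcal E(a)^2}{\eta_a}\Big)^{1/2}+\sum_{a\in[k]}\bar D_a\Big\}.$$

By Lemma 2.2(i), the product is at most $\exp\big(C_A\sum_{\ell\ge0}\sqrt{2^{1-\ell}T}\big)\le C$. By Lemma 2.2(ii), $\eta_a\ge\eta_k/2$ on $[k]$.

Write $e^Y,e^Z$ for the two instances of $e$, and put $\rho_j=e^Y_{j+1}+\sqrt{s_j}\,e^Z_j$. Minkowski's inequality gives $(\mathbb E\hat\rho_j^2)^{1/2}\le\rho_j$. Hence

$$e^Y_k\le C\mathcal P_k+C\sum_{j=k}^{N-1}\phi_j\rho_j,\qquad\sqrt{s_k}\,e^Z_k\le C\mathcal P_k+C(G\rho)_k.\tag{3.6}$$

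*Step 5: final estimates.* Let $\mathcal Q_k=\mathcal P_k+\mathcal P_{k+1}$. Add the first bound of (3.6) at $k+1$ to the second at $k$. Since $\phi_j\le G(k,j)$ for $j>k$, we get $\rho\le C\mathcal Q+c_*G\rho$ for some constant $c_*\ge1$. Hence $\rho\le C\Gamma\mathcal Q$.

Finally, (3.6) and $\phi_k\le C$ give $\mathcal R_k\le C(\mathcal P_k+\rho_k+(G\rho)_k)$. Since $I\le\Gamma$ and $G\Gamma\le\Gamma$ entrywise, the first part of (3.1) follows. The second part is Lemma 2.3(ii). ∎

### 3.5. Complexity analysis

Let $K=\max_aK_a$ and $\mathcal A=\max_a\mathcal A_a$. The individual variances $v_a$ are usually unknown, but a bound on their sum is enough.

**Corollary 3.5.** Let $\varepsilon\in(0,1)$ and $\bar V\ge V$. Let $\omega$ be any probability vector on $\{0,\dots,N-1\}$. Put $m=\omega\Gamma$, $m_{-1}=0$, and

$$w_a=\sum_{j:\,a\in[j]}(m_j+m_{j-1}),\qquad M_a=4K+\lceil K\bar Vw_a\varepsilon^{-2}\rceil,\qquad r=\lceil\log_2(L/\varepsilon^2)\rceil.$$

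Then

$$\sum_k\omega_k\mathcal R_k^2\le C(L\mathcal A^2+\varepsilon^2),\qquad\mathcal C\le CK\Big(N\log\frac{2L}\varepsilon+\frac{L\bar V}{\varepsilon^2}\Big).\tag{3.7}$$

If bounds $\bar v_a\ge v_a$ are known, take instead $M_a=4K+\lceil KL\bar v_a\varepsilon^{-2}\rceil$. Then (3.7) holds with $\max_k\mathcal R_k^2$ on the left and $\bar V=\sum_a\bar v_a$.

*Proof.* By (3.1) and the Cauchy–Schwarz inequality,

$$\sum_k\omega_k\mathcal R_k^2\le C\sum_jm_j(\mathcal P_j^2+\mathcal P_{j+1}^2)=C\sum_aw_a\mathcal E(a)^2.$$

We have $\sum_jm_j\le C$, and each branch has at most $L$ dates. So $\sum_aw_a\le CL$. Also $w_aK_av_a/M_a\le\varepsilon^2v_a/\bar V$ and $2^{-r}\le\varepsilon^2/L$. This proves (3.7).

With the second choice of $M_a$, we have $\mathcal E(a)^2\le\mathcal A^2+2\varepsilon^2/L$, and (3.1) applies directly. ∎

The vector $m$ solves the forward recursion

$$m_j=\omega_j+c_*\sum_{a:\,j\in I_a}g(a,j)\sum_{k:\,a\in[k]}m_k.$$

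On the dyadic tree, computing $m$ and $w$ takes $O(NL)$ operations.

On a uniform grid with $N\le\varepsilon^{-2}$, the second term of the cost in (3.7) dominates. Inserting $\bar V=N$, $CL^3$ and $CL$ gives the three lines of the table in Section 1.2. By Proposition 2.5(b), the order $K\varepsilon^{-2}\log^2N$ also holds for the pair $(y,z)$ when $z$ is Lipschitz and $X$ has diffusive increments.

**Smooth functions.** We revisit the setting of [11], Section 3.5, with $X$ a Brownian motion. Suppose that $\theta_L=\theta_c=1$, and that $y_i,z_i$ have uniformly bounded derivatives up to order $l\ge1$. Constants may now depend on these bounds, on $d$ and on $l$. We may take $\bar v_a=Ch_a$ at the dates that are not roots.

Since $e^{-|x|}=\min(e^x,e^{-x})$, the measures

$$\nu_i(dx)=2^{-d}\exp\Big(-\frac{d\,s_i}2-\sum_k|x_k|\Big)dx$$

satisfy $(\mathbf A_\nu)$. Use polynomials of degree less than $l$ on those cubes of the lattice $\delta\mathbb Z^d$, $\delta\le1$, that meet $[-R,R]^d$. Then $\mathcal A\le C(\delta^l+e^{-R/2})$.

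All cubes have the same orthonormal basis up to translation, reflection and normalization. Drawing a cube uniformly, and then a point uniformly in it, is a design of size $O((R/\delta)^d)$. Each sample costs $O(1)$ operations.

Up to logarithms, the accuracy $\max_k\mathcal R_k\le\varepsilon$ therefore costs $\varepsilon^{-d/l}(N+\varepsilon^{-2})$ operations. For $\varepsilon=N^{-\theta_{\rm conv}}$, the exponent of $1/\varepsilon$ is

$$\frac dl+\max\Big(2,\frac1{\theta_{\rm conv}}\Big),\qquad\text{compared with}\qquad\frac dl+2+\frac2{\theta_{\rm conv}}\quad\text{in [11].}$$

### 3.6. Optimality

Let $T=1$, and take the uniform grid with $N\ge2$ a power of two. We consider arbitrary randomized algorithms that know $\Phi$, $f$, the $\nu_i$ and the approximation spaces. They make at most $n$ adaptively chosen calls and return any functions $\hat y_i,\hat z_i$. Their *risk* is $\sum_i\Delta_i\mathcal R_i^2$.

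A *family* is a set of MWDPs that share these known data and satisfy the first set of hypotheses with universal constants. We also require that their solutions lie in the approximation spaces, of dimension at most $2K+1$. Thus $\mathcal A=0$.

**Theorem 3.6.** There are universal constants $c,\varepsilon_0>0$ with the following property. Let $K\ge1$, $\varepsilon\le\varepsilon_0$ and $\Lambda=\log(2\min(N,1/\varepsilon))$.

(i) On some family, risk at most $\varepsilon^2$ requires $n\ge cKN\varepsilon^{-2}$.

(ii) On some family with $f\equiv0$ and $H\equiv0$, it requires $n\ge cK(N+\varepsilon^{-2}\Lambda^2)$. If a call $(i,j,x)$ is charged $j-i+1$, it requires a total budget of at least $cKN\varepsilon^{-2}$.

(iii) On some family satisfying $(\mathbf A_C)$ with $A=I$, it requires $n\ge cK\varepsilon^{-2}\Lambda^4$.

For $N\le\varepsilon^{-2}$, $\Lambda$ is of order $\log N$. These bounds then match Corollary 3.5 up to constants. The proof is in Appendices A.2 and A.3.

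## Appendix

### A.1. Proof of Lemmas 2.2 and 2.3

*Proof of Lemma 2.2.* The flat tree is immediate. In the dyadic tree, the date $0$ is a root and is the only date of level $0$. A cell of length at least $2^{1-L}T$ contains a multiple of $2^{1-L}T$, so $\ell(a)<L$.

Let $a\ge1$ and $\ell=\ell(a)$. The times $\tau_a\pm2^{-\ell}T$ have level less than $\ell$, so the cell of $a$ lies strictly between them. This gives $a^+>a$, and $\ell(a^+)<\ell$ if $a^+<N$. It also gives

$$(t_a,t_{a^+}]\subset(\tau_a-2^{-\ell}T,\ \tau_a+2^{-\ell}T].$$

The intervals on the right are disjoint for distinct dyadic times of level $\ell$. This proves (i) and (iii).

For (ii), let $\vartheta_n=T(1-2^{-n})$ and suppose that $t_a\in(\vartheta_{n-1},\vartheta_n]$. In $(\vartheta_{n-1},T)$, the time $\vartheta_n$ has level $n$ and every other dyadic time has a higher level.

If the cell of $a$ contains $\vartheta_n$, then $\tau_a=\vartheta_n$ and $a$ is a root. Otherwise $\tau_a<\vartheta_n$ and both are multiples of $2^{-\ell(a)}T$, so $t_{a^+}\le\vartheta_n$. Thus a branch stays in one interval $(\vartheta_{n-1},\vartheta_n]$, on which $T-t$ varies by a factor of at most $2$. ∎

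*Proof of Lemma 2.3.* (i) First, $\sum_{j\ge a}\phi_j\le\int_{t_a}^T(T-t)^{\beta-1}dt=s_a^\beta/\beta$.

Let $\delta'=\delta\wedge(s_a/2)$. The terms with $t_j-t_a\le\delta'$ have $s_j\ge s_a/2$ and $\Delta_j\le R_\pi\Delta_{j-1}$. Their sum is at most

$$2R_\pi s_a^{\beta-1/2}\int_0^{\delta'}t^{-1/2}dt.$$

Other terms occur only if $\delta>s_a/2$, and they sum to at most $\sqrt2\,s_a^\beta/\beta$.

(ii) Since $\beta\le1/2$, the bound in (i) is at most $C\delta^\beta$. By Lemma 2.2(i),

$$\sum_{j:\,t_j-t_k\le\delta}G(k,j)\le C\sum_{a\in[k]}(\delta\wedge h_a)^\beta\le C\delta^{\beta/2}\sum_{\ell\ge0}(2^{1-\ell}T)^{\beta/2}\le C\delta^{\beta/2}.$$

With $\delta=T$, this bounds the row sums of $G$. Choose $\delta$ small and then $\lambda$ large, so that $c\sum_jG(k,j)e^{-\lambda(t_j-t_k)}\le1/2$ for all $k$. Then $cG$ has norm at most $1/2$ for the norm $\max_ke^{\lambda t_k}|u_k|$. So the row sums of $(I-cG)^{-1}$ are at most $2e^{\lambda T}$. ∎

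### A.2. Two estimation bounds

The first lemma is a form of the van Trees inequality [7]. We write $\|D\|_*$ for the sum of the singular values of a matrix $D$.

**Lemma A.1.** Let $\theta\in[-1,1]^p$ have independent coordinates with density $\cos^2(\pi t/2)$. One observes finitely many variables $\langle b_k,\theta\rangle+\zeta_k$, with $\zeta_k$ independent standard normal. Each $b_k$ is chosen from the past observations and an independent seed, and $\sum_k|b_k|^2\le\mathcal I$. Then, for every $p\times p$ matrix $D$ and every estimator $\hat\eta$,

$$\mathbb E|\hat\eta-D\theta|^2\ge\frac{\|D\|_*^2}{\mathcal I+\pi^2p}.$$

*Proof.* Projecting onto $D[-1,1]^p$, we may assume that $\hat\eta$ is bounded. Let $\Sigma$ be the gradient in $\theta$ of the logarithm of the joint density. It equals $\sum_k\zeta_kb_k$ plus the score of the prior, so $\mathbb E|\Sigma|^2\le\mathcal I+\pi^2p$.

The prior vanishes on the boundary, so integration by parts gives $\mathbb E[(\hat\eta-D\theta)\Sigma^\top]=D$. Take an orthogonal $U$ with $\operatorname{tr}(DU^\top)=\|D\|_*$. Then $\mathbb E\langle\hat\eta-D\theta,U\Sigma\rangle=\|D\|_*$, and the Cauchy–Schwarz inequality concludes. ∎

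Now consider $Q$ walks of $m$ steps, with $m$ a power of two. Walk $\lambda$ has unknown drifts $\alpha_{\lambda,k}\in[-1/m,1/m]$, $0\le k<m$, and *phases* $\varphi_{\lambda,i}=\sum_{k\ge i}\alpha_{\lambda,k}\in[-1,1]$. An *observation* of length $j-i$ is $\varphi_{\lambda,i}-\varphi_{\lambda,j}$ plus an independent $\mathcal N(0,(j-i)/m)$ noise. The triple $(\lambda,i,j)$ is chosen adaptively.

**Lemma A.2.** There are universal $c,\eta_0>0$ such that the following holds. Suppose that $\eta\le\eta_0$ and, for all drifts,

$$\frac1{Qm}\sum_{\lambda,\,i<m}\mathbb E|\hat\varphi_{\lambda,i}-\varphi_{\lambda,i}|^2\le\eta^2.$$

Then the number $n$ of observations allowed is at least $cQ\eta^{-2}\log^2(2\min(m,1/\eta))$. The total length allowed is at least $cQm\eta^{-2}$.

*Proof.* Let $p\le m$ be a power of two. Split the steps into $p$ equal blocks, and set $\alpha_{\lambda,k}=\theta_{\lambda,b}/m$ on block $b$. Give $\theta\in[-1,1]^{Qp}$ the prior of Lemma A.1. Normalized to unit noise, an observation of length $j-i$ has a coefficient vector of squared norm at most $\min(1/p,(j-i)/m)$.

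Let $D_p$ be the $p\times p$ upper triangular matrix of ones. Its singular values are $1/(2\sin\frac{(2k-1)\pi}{4p+2})$, $1\le k\le p$. Hence $\|D_p\|_*\ge\frac p\pi\log(2p+1)$.

Fix an integer offset $0\le u\le m/(2p)$; there are at least $m/(2p)$ of these. The phases of walk $\lambda$ at offset $u$ in the $p$ blocks form the vector $p^{-1}(D_p-tI)\theta_\lambda$, where $t=up/m\le1/2$.

The norm $\|D_p-tI\|_*$ is at least $\|D_p\|_*-p/2$. It is also at least the trace, which is at least $p/2$. So it is at least $\|D_p\|_*/2$. Apply Lemma A.1 to all the walks together, and sum over $u$:

$$\eta^2\ge\frac{Q\log^2(2p+1)}{8\pi^2(p\mathcal I+\pi^2Qp^2)}.$$

For the first claim, take $\mathcal I=n/p$, with $p$ the largest power of two not exceeding $\min(m,\eta^{-1/2})$. For the second, take $p=1$, with $\mathcal I$ the total length divided by $m$. ∎

### A.3. Proof of Theorem 3.6

In each family, the chain carries a label $\lambda$, uniform on $\{1,\dots,K\}$. The measures $\nu_i$ are the laws of the chain, and will not depend on the unknown parameters.

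*Part (i).* Let $X_i=\lambda$ for $i<N$, and let $X_N$ be an independent fair sign. Take $\Phi(x)=x$, $f=0$, $H^{(i)}_j=0$ for $j<N$, and

$$H^{(i)}_N=X_N(\theta_{\lambda,i}+\zeta),$$

with $\zeta$ an independent standard normal variable. Here $|\theta_{\lambda,i}|\le1$, and $\theta_{\lambda,i}=0$ for $i\ge N/2$. Then $y_i=0$ and $z_i(\lambda)=\theta_{\lambda,i}$ for $i<N$.

A call observes at most one of the $p=KN/2$ unknowns, with unit noise. Lemma A.1 with $D=I$ gives $\varepsilon^2\ge p/(4(n+\pi^2p))$, which proves (i).

*Part (ii).* The state is $(\lambda,w)$, where $w$ is an angle modulo $2\pi$, initially uniform. At step $k$, the angle moves by $\alpha_{\lambda,k}$ plus an independent $\mathcal N(0,1/N)$ noise. It stays uniform whatever the drifts. Take $f=0$, $H=0$ and $\Phi=\sin w$. Then

$$y_i(\lambda,w)=e^{-s_i/2}\sin(w+\varphi_{\lambda,i}),$$

which lies in the span of the $2K$ functions $\mathbf 1_\lambda\sin w$ and $\mathbf 1_\lambda\cos w$.

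First restrict to $|\alpha|\le1/N$. The coefficient of $y_i$ on $\mathbf 1_\lambda\cos w$ is $e^{-s_i/2}\sin\varphi_{\lambda,i}$. Rescale the corresponding coefficient of $\hat y_i$, clip it to $[-\sin1,\sin1]$ and apply $\arcsin$. This gives phase estimates with $\eta\le C\varepsilon$.

A call $(i,j,x)$ can be simulated from two observations of total length at most $j-i+1$. Lemma A.2, with $Q=K$ and $m=N$, gives $n\ge cK\varepsilon^{-2}\Lambda^2$ and the bound on the budget.

Next allow arbitrary drifts, and let the $KN$ phases be independent and uniform modulo $2\pi$. A call involves at most three phases, which we reveal to the algorithm. Given what has been revealed, each other phase is still uniform, and contributes at least $1/(2eKN)$ to the risk. Thus $2e\varepsilon^2\ge1-3n/(KN)$, so $n\ge cKN$.

*Part (iii).* The idea is to make $z$ more sensitive to the walks by a factor $\log N$. Let $P$ be the largest power of two with $P^2\le\min(N,1/\varepsilon)$. If $P<4$, then $\Lambda$ is bounded and (ii) suffices. So assume $P\ge4$. Split the dates $k<N$ into $P$ epochs of $m=N/P\ge P$ dates, and let $p(k)\in\{1,\dots,P\}$ be the epoch of $k$.

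*The chain.* In epoch $p$, the state is $(\lambda,w,\epsilon,\xi_1,\dots,\xi_{p-1})$. The signs $\xi$ can be encoded in one real coordinate. The coordinate $\epsilon$ is a fresh fair sign at each date; we write $\epsilon_j$ for its value at date $j$.

During epoch $p$, the angle $w$ makes the $m$ steps of a walk indexed by $(\lambda,p)$, with noise variance $1/m$ per step. If $w'$ is its position after the last step, a sign $\xi_p$ with mean $\sin w'$ is recorded, and $w$ is redrawn uniformly. The drifts are unknown for $p\le P/2$ and are zero otherwise.

Started from the uniform law, the coordinates are independent and uniform at every date, whatever the drifts. From any starting point, the signs of all later epochs are fair and independent of the earlier signs.

*The weights.* For each epoch $p'$, put $\mu^{p'}_0=0$ and, for $1\le p<p'$,

$$\mu^{p'}_p=\mu^{p'}_{p-1}+\frac{\sqrt P}{p'-p}\,\chi^{p'}_p\,\xi_p,\qquad\chi^{p'}_p=\mathbf 1\Big\{|\mu^{p'}_{p-1}|\le2\sqrt{P/(p'-p)}\Big\}.$$

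Put also $\mu^{p'}_{p'}=\mu^{p'}_{p'-1}$. By induction, $|\mu^{p'}_p|\le3\sqrt{P/(p'-p)}$ for $p<p'$ and all values of the signs.

For fair signs, $\mathbb E|\mu^{p'}_{p-1}|^2\le P\sum_{k>p'-p}k^{-2}\le P/(p'-p)$. By Chebyshev's inequality, $\mathbb E\chi^{p'}_p\ge3/4$.

Take $\Phi=0$, $f_j(x,y,z)=\epsilon$, $H^{(i)}_N=0$ and

$$H^{(i)}_j=\epsilon_j\,\mu^{p(j)}_{p(i)},\qquad i<j<N.$$

These weights are centred. They are bounded by $3\sqrt2/\sqrt{t_j-t_i}$, because $t_j-t_i\le(p(j)-p(i)+1)/P$. So $(\mathbf A_H)$ holds.

Moreover $u^j_i(x)=N^{-1}\mathbb E_{i,x}\mu^{p(j)}_{p(i)}$. The signs of later epochs are fair, so $\mathbb E_{i,x}\mu^{p(j)}_{p(k)}=\mathbb E_{i,x}\mu^{p(j)}_{p(i)}$ for $i<k<j$. This is $(\mathbf A_C)$ with $A=I$.

*The solution.* We have $y_k=\epsilon/N$ for $k<N$. For $k=(p-1)m+i$ with $0\le i<m$,

$$z_k=\mathsf a_k+\mathsf b_p\,e^{-(m-i)/(2m)}\sin(w+\varphi_{(\lambda,p),i}),$$

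where

$$\mathsf a_k=\frac1N\sum_{k<j<N}\mu^{p(j)}_{p-1},\qquad\mathsf b_p=\frac1{\sqrt P}\sum_{p'>p}\frac{\chi^{p'}_p}{p'-p}.$$

Both are known functions of $\xi_1,\dots,\xi_{p-1}$. So $z_k$ lies in a known space of dimension at most $2K+1$.

*The reduction.* For $p\le P/2$, we have $s_k\ge1/2$ and $\|\mathsf b_p\|_k\ge\mathbb E\mathsf b_p\ge c\log P/\sqrt P$. The functions $\mathbf 1_\lambda\mathsf b_p\cos w$ are orthogonal to each other, to $\mathsf a_k$, and to the functions $\mathbf 1_\lambda\mathsf b_p\sin w$. Projecting $\hat z_k$ on them as in (ii) gives estimates for the phases of $Q=KP/2$ walks, with

$$\eta=C\varepsilon\sqrt P/\log P\le C\varepsilon^{3/4}.$$

For $\varepsilon_0$ small enough, $\eta\le\eta_0$ and $\min(m,1/\eta)\ge P$.

A call $(i,j,x)$ can again be simulated from two observations. If $j$ is in the epoch of $i$, one observation gives $X_j$. Otherwise one observation gives $\xi_{p(i)}$, and the later signs and the angle at date $j$ are uniform. A second observation gives $X_{j+1}$. The weight is a function of $X_j$.

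Lemma A.2 now yields

$$2n\ge c\,KP\cdot\frac{\log^2P}{\varepsilon^2P}\cdot\log^2P.$$

Since $\log P\ge c\Lambda$, this proves (iii). ∎

## References

[1] Azar, M.G., Munos, R. and Kappen, H.J. (2013). Minimax PAC bounds on the sample complexity of reinforcement learning with a generative model. *Mach. Learn.* **91**.

[2] Becherer, D. and Turkedjiev, P. (2014). Multilevel approximation of backward stochastic differential equations. arXiv:1412.3140.

[3] Bender, C. and Meyer, S. (2023). A segment-wise dynamic programming algorithm for BSDEs. arXiv:2307.06890.

[4] Bender, C. and Schweizer, N. (2019). 'Regression anytime' with brute-force SVD truncation. arXiv:1908.08264.

[5] Cohen, A. and Migliorati, G. (2017). Optimal weighted least-squares methods. *SMAI J. Comput. Math.* **3**.

[6] Fenwick, P.M. (1994). A new data structure for cumulative frequency tables. *Softw. Pract. Exp.* **24**.

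[7] Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* **1**.

[8] Gobet, E., López-Salas, J.G., Turkedjiev, P. and Vázquez, C. (2016). Stratified regression Monte-Carlo scheme for semilinear PDEs and BSDEs with large scale parallelization on GPUs. *SIAM J. Sci. Comput.* **38**.

[9] Gobet, E., López-Salas, J.G. and Vázquez, C. (2020). Quasi-regression Monte-Carlo scheme for semi-linear PDEs and BSDEs with large scale parallelization on GPUs. *Arch. Comput. Methods Eng.* **27**.

[10] Gobet, E. and Maire, S. (2005). Sequential control variates for functionals of Markov processes. *SIAM J. Numer. Anal.* **43**.

[11] Gobet, E. and Turkedjiev, P. (2016). Approximation of backward stochastic differential equations using Malliavin weights and least-squares regression. *Bernoulli* **22** 530–562.

[12] Heinrich, S. (1998). Monte Carlo complexity of global solution of integral equations. *J. Complexity* **14** 151–175.

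[13] Henzinger, M., Upadhyay, J. and Upadhyay, S. (2023). Almost tight error bounds on differentially private continual counting. *Proc. ACM–SIAM Symposium on Discrete Algorithms*.

[14] Hutzenthaler, M., Jentzen, A. and Kruse, T. (2022). Overcoming the curse of dimensionality in the numerical approximation of parabolic partial differential equations with gradient-dependent nonlinearities. *Found. Comput. Math.* **22**.

[15] Hutzenthaler, M., Jentzen, A., Kruse, T. and Nguyen, T.A. (2023). Overcoming the curse of dimensionality in the numerical approximation of backward stochastic differential equations. *J. Numer. Math.* **31**.

[16] Krieg, D. (2019). Optimal Monte Carlo methods for $L^2$-approximation. *Constr. Approx.* **49**.

[17] Ma, J. and Zhang, J. (2002). Representation theorems for backward stochastic differential equations. *Ann. Appl. Probab.* **12** 1390–1418.
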